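\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}

\begin{document}

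\title{Small Tukey classes of ultrafilters without P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milovich used $\Diamond$ to obtain a non-P-point whose Tukey class is not maximal. From CH we construct such an ultrafilter that has no P-point Rudin--Keisler below it and that still generates an ultrafilter, strictly Tukey below $[\omega_1]^{<\omega}$, in a forcing extension with no P-points at all. Thus neither the existence of a nonmaximal ultrafilter nor $\mathfrak u=\omega_1<\cc$ implies that P-points exist. We also show that every ultrafilter is Tukey maximal in the Silver product models, which settles the product case of a problem of Chodounsk\'y, Guzm\'an, and Verner.
\end{abstract}

\maketitle

\section{Tukey classes and P-points}

\begin{definition}
For directed sets $P$ and $Q$, write $P\leq_T Q$ if some map from $P$ to $Q$ sends unbounded sets to unbounded sets. The relations $\equiv_T$ and $<_T$ are derived from $\leq_T$ as usual.
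\end{definition}

\begin{definition}
Let $\omega^*$ be the set of nonprincipal ultrafilters on $\omega$. We call $\cU\in\omega^*$ \emph{top} if $\la\cU,\supseteq\ra\equiv_T[\cc]^{<\omega}$, and a \emph{P-point} if each countable subset of $\cU$ has a pseudointersection in $\cU$. The ultrafilters \emph{Rudin--Keisler below} $\cU$ are its images $h(\cU)=\{X:h^{-1}[X]\in\cU\}$.
\end{definition}

We use the following standard facts about $\cU\in\omega^*$ and infinite $\kappa$ (see \cite{dt,milovich}).
\begin{itemize}
\item $\la\cU,\supseteq^*\ra\leq_T\la\cU,\supseteq\ra$.
\item If $\cU$ is generated by $\kappa$ sets, then $\la\cU,\supseteq\ra\leq_T[\kappa]^{<\omega}$.
\item $[\kappa]^{<\omega}\leq_T\la\cU,\supseteq\ra$ iff some $\kappa$-sequence in $\cU$ has no infinite subsequence with intersection in $\cU$.
\end{itemize}

Isbell~\cite{isbell} constructed a top ultrafilter and asked whether there are any others. Our starting point is the next theorem. (Milovich proves it with $\cc$ in place of $\omega_1$, from $\mathfrak p=\cc$ and $\Diamond$ on the ordinals of countable cofinality below $\cc$.)

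\begin{theorem}[Milovich~\cite{milovich}]\label{THMmil}
If $\Diamond$ holds, then some non-P-point $\cU\in\omega^*$ satisfies
\begin{equation}\label{EQmain}
\omega_1<_T\la\cU,\supseteq^*\ra\leq_T\la\cU,\supseteq\ra<_T[\omega_1]^{<\omega}.
\end{equation}
\end{theorem}

Dobrinen and Todorcevic~\cite{dt} showed that P-points and their iterated Fubini products are never Tukey above $[\omega_1]^{<\omega}$. So one P-point is enough to produce a non-top non-P-point. Blass, Dobrinen, and Raghavan~\cite{bdr} found an example of a different kind, the generic ultrafilter for $\mathcal P(\omega^2)/(\mathrm{Fin}\otimes\mathrm{Fin})$, which projects onto a selective ultrafilter. Cancino-Manr\'iquez and Zapletal~\cite{cz} obtained from CH a non-top ultrafilter that is not nowhere dense. They also proved that some hypothesis beyond ZFC is needed.

\begin{theorem}[Cancino-Manr\'iquez and Zapletal~\cite{cz}]\label{THMcz}
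It is consistent, with $\cc$ arbitrarily large, that every $\cU\in\omega^*$ is top.
\end{theorem}

As far as we know, all previous examples of non-top ultrafilters were obtained in models with P-points. Our main theorem strengthens Theorem~\ref{THMmil} and shows that P-points are unnecessary.

\begin{theorem}\label{THMmain}
Assume CH. There exists $\cU\in\omega^*$ with the following properties.
\begin{enumerate}
\item $\cU$ satisfies \eqref{EQmain}, and no P-point is Rudin--Keisler below $\cU$.
\item In some proper $\omega^\omega$-bounding forcing extension, $\cc=\omega_2$, there are no P-points, and $\cU$ generates an ultrafilter that satisfies \eqref{EQmain}.
\end{enumerate}
\end{theorem}

\begin{corollary}
It is consistent that there are no P-points although $\mathfrak u=\omega_1<\cc$ and some $\cU\in\omega^*$ is not Tukey above $[\omega_1]^{<\omega}$.
\end{corollary}

The simplest models without P-points are the Silver extensions~\cite{cg}. Chodounsk\'y, Guzm\'an, and Verner~\cite{cgv} leave open whether every ultrafilter is top in these models, both for products and for iterations. We settle the product case, which also gives a short proof of Theorem~\ref{THMcz}.

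\begin{theorem}\label{THMsilver}
Assume CH and $\kappa^\omega=\kappa\geq\omega_2$. The countable support product of $\kappa$ Silver forcings forces that $\la\cU,\supseteq^*\ra\equiv_T\la\cU,\supseteq\ra\equiv_T[\cc]^{<\omega}$ for all $\cU\in\omega^*$.
\end{theorem}

Sections~\ref{SECsel}--\ref{SECforce} prove Theorem~\ref{THMmain}. The ultrafilter is an increasing union of iterated Fubini limits, taken along selective filters that no P-point extends. The limits are chosen to anticipate every countable piece of a forcing iteration. Section~\ref{SECsilver} proves Theorem~\ref{THMsilver} and can be read independently.

\section{Selective filters}\label{SECsel}

Call a forcing extension \emph{tame} if the forcing is proper and $\omega^\omega$-bounding. The ground model $V$ counts as a tame extension of itself. ``Almost all'' means ``all but finitely many.''

\begin{definition}
A filter $\cF$ on a countably infinite set is \emph{selective} if it contains the cofinite sets, each countable subset of $\cF$ has a pseudointersection in $\cF$, and each locally finite graph on the underlying set has an independent set in $\cF$.
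\end{definition}

\begin{lemma}\label{LEMsel}
Let $\cF$ be a selective filter on $\omega$ and let $A_0,A_1,\ldots\in\cF$.
\begin{enumerate}
\item $\cF$ generates a selective filter in every tame extension.
\item There is $A\in\cF$ such that $n'\in A_n$ whenever $n<n'$ are in $A$.
\item Suppose $A_\infty\in\cF$ and each point of $A_\infty$ is in almost all $A_j$. Then $\bigcap_{j\in J}A_j\in\cF$ for some infinite $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a tame extension, countable subsets of $\cF$ and locally finite graphs on $\omega$ are covered by objects of the same kind from $V$. This gives (1). For (2), take a pseudointersection $A'\in\cF$ of the $A_n$, join each $n$ to the larger elements of $A'\setminus A_n$, and take an independent subset of $A'$ in $\cF$.

For (3), take $A'\subseteq A_\infty$ as well. Passing to a subsequence, we may assume that the finite sets $d_j=A'\setminus A_j$ are pairwise disjoint. Join every point of $d_{2j}$ to every point of $d_{2j+1}$. For each $j$, an independent subset of $A'$ is contained in $A_{2j}$ or in $A_{2j+1}$.
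\end{proof}

\begin{definition}
Let $\Sigma=2^{<\omega}$ and $[s]=\{u\in\Sigma:s\subseteq u\}$. A subset of $\Sigma$ is \emph{dense} if it meets every $[s]$, and \emph{open} if it is closed under extension. A \emph{maximal dense filter} is a filter on $\Sigma$ that is maximal among filters consisting of dense sets.
\end{definition}

A maximal dense filter $\cF$ contains each set that has dense intersection with all members of $\cF$. In particular, it contains the dense open sets. Moreover,
\begin{equation}\label{EQdecide}
\forall X\subseteq\Sigma\ \forall s\ \exists s'\supseteq s\ \exists A\in\cF\quad
A\cap[s']\subseteq X\ \text{ or }\ A\cap[s']\cap X=\emptyset.
\end{equation}
Indeed, if the second alternative never occurs, then $X\cup(\Sigma\setminus[s])\in\cF$.

Selective filters of this kind are studied in \cite{cancino}, and they are modeled on the selective independent families of Shelah~\cite{shelahui}. We need $\omega_1$ of them that are jointly selective. Let $\Lambda$ be the set of nonzero countable limit ordinals.

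\begin{lemma}\label{LEMfilters}
Assume CH. There are maximal dense filters $\cF_\alpha$, for $\omega\leq\alpha<\omega_1$, such that for each $\lambda\in\Lambda\setminus\{\omega\}$ the following filter is selective:
\[
\cF^\lambda=\bigl\{A\subseteq[\omega,\lambda)\times\Sigma:\forall\alpha\in[\omega,\lambda)\ \{s:\la\alpha,s\ra\in A\}\in\cF_\alpha\bigr\}.
\]
\end{lemma}
\begin{proof}
For all $\alpha$ simultaneously, we build $\subseteq^*$-decreasing sequences $\la A_{\alpha,\xi}\ra_{\xi<\omega_1}$ of dense sets. Start with $\Sigma$ and take dense pseudointersections at limits. At successor steps, run through the following $\omega_1$ tasks, leaving the other sequences unchanged.

Given $\alpha$ and $X\subseteq\Sigma$, replace $A_{\alpha,\xi}$ by $A_{\alpha,\xi}\cap X$ if this set is dense. Given $\lambda$ and a locally finite graph on $[\omega,\lambda)\times\Sigma$, list the pairs $\la\alpha,s\ra$ in this set in type $\omega$. For each pair choose a point of $\{\alpha\}\times(A_{\alpha,\xi}\cap[s])$ not adjacent to any earlier choice. The sections of the resulting independent set are the sets $A_{\alpha,\xi+1}$ for $\alpha<\lambda$.

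Let $\cF_\alpha$ be generated by the $A_{\alpha,\xi}$ and the cofinite sets. The tasks ensure maximality and the existence of independent sets. Finally, let $B_0,B_1,\ldots\in\cF^\lambda$ and list $[\omega,\lambda)$ as $\la\alpha_j\ra_{j<\omega}$. Choose a member of $\cF_{\alpha_j}$ that is almost contained in the $\alpha_j$-section of every $B_k$, and contained in it for $k\leq j$. These are the sections of a pseudointersection of the $B_k$.
\end{proof}

Until the end of Section~\ref{SECforce}, assume CH in $V$ and fix these filters. The next lemma is in essence Shelah's argument for keeping P-points destroyed~\cite{pif}.

\begin{lemma}\label{LEMnonP}
In a tame extension, no P-point on $\Sigma$ contains all dense open sets from $V$. Consequently, no P-point extends any $\cF^\lambda$.
\end{lemma}
\begin{proof}
Suppose $\cV$ is such a P-point. Fix $\varepsilon<2$ such that $Y_k=\{s:s(k)=\varepsilon\}\in\cV$ for infinitely many $k$, and let $Y\in\cV$ be a pseudointersection of these $Y_k$. By bounding, there is an increasing sequence $\la k_l\ra_{l<\omega}\in V$ such that each $[k_l,k_{l+1})$ contains such a $k$. There is also $f\in V$, with $f(l)\geq k_{l+1}$, such that every $s\in Y$ of length at least $f(l)$ takes the value $\varepsilon$ on $[k_l,k_{l+1})$ at least once. Then
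\[
\{s:\exists l\ (|s|\geq f(l)\text{ and $s$ is constantly $1-\varepsilon$ on }[k_l,k_{l+1}))\}
\]
is a dense open set from $V$ that misses $Y$, a contradiction. For the last statement, project to $\Sigma$.
\end{proof}

\section{Ladder systems}

\begin{definition}
A \emph{ladder} on $\lambda\in\Lambda$ is a map $e\colon\Sigma\to\lambda$ such that $\{s:e(s)<\alpha\}$ is finite for all $\alpha<\lambda$. A \emph{coherent system} consists of ladders $e_\lambda$ on $\lambda$ and maps $\sigma_\lambda\colon[\omega,\lambda)\to\Sigma$, for $\lambda\in\Lambda$, such that if $\lambda<\mu$, then $\sigma_\lambda(\alpha)\subseteq\sigma_\mu(\alpha)$ for almost all $\alpha\in[\omega,\lambda)$.
\end{definition}

Fix a coherent system and put $e_{\lambda+m}=e_\lambda$ for $m<\omega$. Given $\sigma\colon[\omega,\mu)\to\Sigma$, define filters $\cK^\sigma_\alpha$ on $\omega$ by recursion on $\alpha<\mu$. For $i<\omega$, let $\cK_i^\sigma$ be the principal ultrafilter at $i$. For $\alpha\geq\omega$, let
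\[
X\in\cK_\alpha^\sigma\iff\exists A\in\cF_\alpha\ \forall s\in A\cap[\sigma(\alpha)]\quad X\in\cK^\sigma_{e_\alpha(s)}.
\]
These filters are proper because the members of $\cF_\alpha$ are dense. Since $\cF_\alpha$ contains the cofinite sets, induction on $\alpha$ gives the following.
\begin{itemize}
\item[(K1)] If $\sigma(\beta)\subseteq\sigma'(\beta)$ for $\beta=\alpha$ and for almost all $\beta<\alpha$, then $\cK_\alpha^\sigma\subseteq\cK_\alpha^{\sigma'}$.
\item[(K2)] If $\lambda\in\Lambda$ and $X\in\cK_\beta^\sigma$ for all sufficiently large $\beta<\lambda$, then $X\in\cK_\alpha^\sigma$ for all $\alpha\in[\lambda,\mu)$.
\end{itemize}
Let $\cH_\lambda$ consist of the sets that belong to $\cK_\alpha^{\sigma_\lambda}$ for all sufficiently large $\alpha<\lambda$. Then $\cH_\omega$ is the cofinite filter, and (K1) and (K2) give
\begin{equation}\label{EQincr}
\cH_\lambda\subseteq\cK_\alpha^{\sigma_\mu}\quad\text{whenever }\lambda\leq\alpha<\mu.
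\end{equation}
So the $\cH_\lambda$ increase. We call $\cU=\bigcup_{\lambda\in\Lambda}\cH_\lambda$ the \emph{filter of the system}.

For $\sigma\colon[\omega,\lambda)\to\Sigma$ and $Y\subseteq\lambda$, put
\[
E_\sigma(Y)=\{\la\alpha,s\ra\in[\omega,\lambda)\times\Sigma:\text{if $\alpha\in Y$ and $s\supseteq\sigma(\alpha)$, then }e_\alpha(s)\in Y\}.
\]
Given $A\in\cF^\lambda$ and $S\subseteq\lambda$, there is a least $Y\supseteq S$ with $A\subseteq E_\sigma(Y)$. Let $C_\sigma(S,A)=Y\cap\omega$. Induction on $\alpha\in Y$ shows the following.
\begin{itemize}
\item[(K3)] $C_\sigma(S,A)\in\cK_\alpha^\sigma$ for all $\alpha\in S$.
\end{itemize}

The next proof adapts the convergence argument used for P-points in \cite{dt}.

\begin{proposition}\label{PROcal}
Let $\cU\in V$ be the filter of a coherent system. In any tame extension, every sequence $\la X_\xi\ra_{\xi<\omega_1}$ in $\cU$ has an infinite subsequence whose intersection includes a member of $\cU$.
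\end{proposition}
\begin{proof}
Work in the extension. Choose $\lambda_\xi>\xi$ with $X_\xi\in\cH_{\lambda_\xi}$, and let
\[
Z_\xi=\{\alpha<\lambda_\xi:X_\xi\in\cK_\alpha^{\sigma_{\lambda_\xi}}\}.
\]
Take a countable elementary submodel $M$ of a large $H(\chi)$ containing the system and these sequences. Put $\delta=M\cap\omega_1$, $\lambda=\lambda_\delta$, $\sigma=\sigma_\lambda$, and $Z=Z_\delta$. By elementarity, there are $\xi_0<\xi_1<\cdots<\delta$ such that, for each $\alpha\in Z\cap\delta$ and almost all $j$, we have $\alpha\in Z_{\xi_j}$ and, if $\alpha\geq\omega$, also $\sigma_{\lambda_{\xi_j}}(\alpha)=\sigma(\alpha)$.

Let $Y_j=\{\alpha<\lambda:X_\delta\cap X_{\xi_j}\in\cK^\sigma_\alpha\}\subseteq Z$. Since $\lambda_{\xi_j}<\delta$, \eqref{EQincr} gives $Z\setminus\delta\subseteq Y_j$. By (K1), each $\alpha\in Z\cap\delta$ is in almost all $Y_j$. Hence each point of $E_\sigma(Z)$ is in almost all $E_\sigma(Y_j)$. All these sets belong to $\cF^\lambda$, by the definition of the $\cK_\alpha^\sigma$.

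Lemma~\ref{LEMsel} now gives an infinite $J$ and a ground model $A\in\cF^\lambda$ with $A\subseteq E_\sigma(Y_j)$ for all $j\in J$. The set $C=C_\sigma(Z\setminus\delta,A)$ is in $V$. It belongs to $\cH_\lambda$ by (K3), since $Z\setminus\delta$ includes a final segment of $\lambda$. Finally, $C\subseteq Y_j\cap\omega\subseteq X_{\xi_j}$ for all $j\in J$.
\end{proof}

\section{Frames}

A frame records what a countable elementary submodel sees of a forcing iteration.

\begin{definition}
A \emph{frame} consists of a complete Boolean algebra $B$, a countable dense set $R\subseteq B\setminus\{0\}$, and an increasing chain $\la B_\xi\ra_{\xi\in\Gamma}$ of complete subalgebras. Here $\Gamma$ is a countable set of ordinals with least element $0$ and a greatest element $\gamma$, and $B_0=\{0,1\}$ and $B_\gamma=B$.

Let $\pi_\xi(b)$ be the least element of $B_\xi$ above $b$. For $\xi\in\Gamma$ and $r\in R$, put
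\[
\theta_{\xi,r}(b)=\neg\pi_\xi(r)\vee\pi_\xi(r\wedge b).
\]
The \emph{tests} form the least set of maps $B\to B$ that contains the identity and contains $\tau\wedge\tau'$ and $\theta_{\xi,r}\circ\tau$ whenever it contains $\tau$ and $\tau'$. Given a filter $\cF$ on a countable set $S$, we call $b\in B^S$ \emph{$\cF$-large} if $\{x\in S:\tau(b_x)\neq0\}\in\cF$ for every test $\tau$.
\end{definition}

There are countably many tests, and each is monotone and sends $1$ to $1$. We apply tests and Boolean operations to sequences coordinatewise, and write $a\to b$ for $\neg a\vee b$.

\begin{lemma}\label{LEMnode}
Fix a frame and a maximal dense filter $\cF$. Suppose $b^0,b^1\in B^\Sigma$ and $b^0\vee b^1$ is $\cF$-large. For every $s\in\Sigma$ and test $\tau^*$, there are $s'\supseteq s$ and $c^0,c^1\in B$ such that $\tau^*(c^0\vee c^1)\neq0$ and the following sequence is $\cF$-large:
\[
z_u=\begin{cases}(c^0\to b_u^0)\wedge(c^1\to b_u^1)&\text{if }u\supseteq s',\\1&\text{otherwise.}\end{cases}
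\]
\end{lemma}
\begin{proof}
Regard elements of $B_\xi^\Sigma$ as $B_\xi$-names for subsets of $\Sigma$, and put $b=b^0\vee b^1$. By recursion on $\xi\in\Gamma$, we choose a $B_\xi$-name $\dot\cG_\xi$ for a maximal dense filter that extends the earlier ones and contains every $\tau(b)$ lying in $B_\xi^\Sigma$. By largeness, we may start with $\cG_0=\cF$.

To continue, it suffices to check that $\tau(b)\cap\dot Z$ is forced to be dense whenever $\eta<\xi$ and $\dot Z$ is a $B_\eta$-name for a member of $\dot\cG_\eta$. Suppose $r\in R$ forces that this set misses $[t]$. For $u\supseteq t$ we have $r\wedge\tau(b_u)\wedge\|u\in\dot Z\|=0$, and hence $\pi_\eta(r\wedge\tau(b_u))\wedge\|u\in\dot Z\|=0$. So $\pi_\eta(r)$ forces that $\theta_{\eta,r}(\tau(b))\cap\dot Z$ misses $[t]$. This is impossible, as both sets are in $\dot\cG_\eta$.

By maximality, it is forced that $\dot\cG_\gamma\cap V^{B_\xi}=\dot\cG_\xi$. We claim that every $y\in B^\Sigma$ forced to be in $\dot\cG_\gamma$ is $\cF$-large. Since $r$ forces $y\subseteq\theta_{\xi,r}(y)$, the value $\|\theta_{\xi,r}(y)\in\dot\cG_\xi\|$ is above $r$. It lies in $B_\xi$, so it is above $\pi_\xi(r)$. It is also above $\neg\pi_\xi(r)$, which forces $\theta_{\xi,r}(y)=\Sigma$. By induction on tests, every $\tau(y)$ is therefore forced to be in $\dot\cG_\gamma$. So is its ground model superset $\{u:\tau(y_u)\neq0\}$, which must then be in $\cF$. This proves the claim.

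For $\varepsilon<2$, let $c^\varepsilon(t)=\|\exists Z\in\dot\cG_\gamma\ Z\cap[t]\subseteq b^\varepsilon\|$. Call $c\colon\Sigma\to B$ \emph{exhaustive} if it is monotone and $\bigvee_{t'\supseteq t}c(t')=1$ for all $t$. Since $b$ is forced to be in $\dot\cG_\gamma$, \eqref{EQdecide} shows that $t\mapsto c^0(t)\vee c^1(t)$ is exhaustive. The meet of two exhaustive maps is exhaustive, as one sees by extending $t$ twice. Each $\theta_{\xi,r}$ preserves $1$ and nonempty joins, so it preserves exhaustiveness. Hence $\tau^*(c^0(s')\vee c^1(s'))\neq0$ for some $s'\supseteq s$. With $c^\varepsilon=c^\varepsilon(s')$, the sequence $z$ is forced to be in $\dot\cG_\gamma$, and the claim applies.
\end{proof}

\begin{proposition}\label{PROsystem}
There is a coherent system whose filter $\cU$ has the following property. Suppose we are given a frame, $p\in R$, and complementary elements $b_i^0,b_i^1\in B$ for each $i<\omega$. Then there are $r\leq p$ in $R$, $\varepsilon<2$, $\mu\in\Lambda\setminus\{\omega\}$, and an $\cF^\mu$-large sequence $z$ such that:
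\begin{itemize}
\item[$(*)$] For each $A\in\cF^\mu$ there is $C\in\cU$ such that, for every $i\in C$, the element $b_i^\varepsilon$ is above a finite meet of members of $\{r\}\cup\{z_x:x\in A\}$.
\end{itemize}
\end{proposition}
\begin{proof}
The algebra $B$ is determined by $R$, and $B_\xi$ is determined by its countable dense subset $\pi_\xi[R]$. So, up to isomorphism, there are only $\cc=\omega_1$ instances of the given data. Index them by $\Lambda$. At stage $\lambda$ we define $\sigma_\lambda$ and $e_\lambda$ so as to handle the $\lambda$th instance.

First choose $\sigma^-\colon[\omega,\lambda)\to\Sigma$ such that, for each earlier stage $\nu$, we have $\sigma_\nu(\alpha)\subseteq\sigma^-(\alpha)$ for almost all $\alpha\in[\omega,\nu)$. This is trivial unless $\lambda$ is the supremum of an increasing sequence $\la\nu_n\ra_{n<\omega}$ in $\Lambda$. In that case, change each $\sigma_{\nu_n}$ at finitely many places to get pointwise increasing maps $\sigma_n'$. Then put $\sigma^-(\alpha)=\sigma'_{n(\alpha)}(\alpha)$, where $\alpha\mapsto n(\alpha)$ is injective and $\alpha<\nu_{n(\alpha)}$.

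Fix an injection $k\colon\lambda\to\omega$ and tests $\tau_0\geq\tau_1\geq\cdots$ such that every test is pointwise above some $\tau_j$. By recursion on $\alpha\in[\omega,\lambda)$, choose $\sigma_\lambda(\alpha)\supseteq\sigma^-(\alpha)$ and $b_\alpha^0,b_\alpha^1\in B$ such that $\tau_{k(\alpha)}(b_\alpha^0\vee b_\alpha^1)\neq0$ and, with $\sigma=\sigma_\lambda$, the sequence
\begin{equation}\label{EQz}
z_{\alpha,u}=\begin{cases}(b_\alpha^0\to b^0_{e_\alpha(u)})\wedge(b_\alpha^1\to b^1_{e_\alpha(u)})&\text{if }u\supseteq\sigma(\alpha),\\1&\text{otherwise}\end{cases}
\end{equation}
is $\cF_\alpha$-large. Lemma~\ref{LEMnode} allows this, because each test is nonzero at $b_\beta^0\vee b_\beta^1$ for almost all $\beta<\alpha$, and $e_\alpha$ is finite-to-one.

Next take any ladder $e$ on $\lambda$. Apply Lemma~\ref{LEMnode} to $\cF_\lambda$, the sequences $\la b^0_{e(u)}\ra_u$ and $\la b^1_{e(u)}\ra_u$, and the test $\theta_{0,p}$. We get $s',c^0,c^1$ with $p\wedge(c^0\vee c^1)\neq0$. Choose $\varepsilon$ and $r\in R$ with $r\leq p\wedge c^\varepsilon$. By largeness and monotonicity, there are distinct $u_j\supseteq s'$ with $\tau_j(r\to b^\varepsilon_{e(u_j)})\neq0$. Let $e_\lambda$ be the sequence $\la e(u_j)\ra_{j<\omega}$, reindexed by a bijection between $\Sigma$ and $\omega$. This completes stage $\lambda$.

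To verify the property, let $\mu=\lambda+\omega$ and extend $\sigma_\lambda$ to a map $\sigma$ with value $\emptyset$ on $[\lambda,\mu)$. For $\alpha\in[\lambda,\mu)$, put $b_\alpha^\varepsilon=r$ and $b_\alpha^{1-\varepsilon}=0$, and define $z_{\alpha,u}$ by \eqref{EQz}. For these $\alpha$, each test is nonzero at $z_{\alpha,u}$ for almost all $u$. Thus $z$ is $\cF^\mu$-large.

Given $A\in\cF^\mu$, let $C=C_\sigma([\lambda,\mu),A)$. By (K3) and (K1), $C\in\cH_\mu$. Let $Y$ be the set of $\alpha<\mu$ for which $b_\alpha^\varepsilon$ is above a finite meet as in $(*)$. Then $[\lambda,\mu)\subseteq Y$, and $A\subseteq E_\sigma(Y)$ by \eqref{EQz}. Hence $C\subseteq Y$.
\end{proof}

\section{Destroying the P-points}\label{SECforce}

We use a variant of Shelah's tree forcing for destroying a P-point \cite[Chapter~XVIII]{pif}.

\begin{definition}
Given a P-point $\cV$, let $\bQ(\cV)$ consist of the nonempty closed sets $T\subseteq\prod_{i<\omega}2^i$ such that, for every $s\in\Sigma$, the points $y\in T$ with $\{i:s\subseteq y(i)\}\in\cV$ are dense in $T$. Order $\bQ(\cV)$ by inclusion. A \emph{cone} of $T$ is a nonempty set of the form $\{y\in T:y\res m=t\}$, and $m$ is its \emph{level}.
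\end{definition}

Cones of conditions are conditions. Hence $\bQ(\cV)$ is separative and adds a generic point $g\in\prod_i2^i$, which we view as an injection from $\omega$ to $\Sigma$.

\begin{lemma}\label{LEMstep}
Let $\cF$ be a selective filter on $\omega$ that no P-point extends. Let $R\subseteq\bQ(\cV)$ be countable and closed under taking cones. Let $\cD^j_n\subseteq R$, for $j,n<\omega$, be such that
\[
E(r,j)=\{n:r\text{ has an extension in }\cD_n^j\}\in\cF
\]
for all $r\in R$ and $j<\omega$. Let $T\in R$ and let $O\subseteq\Sigma$ be dense open. Then there are $T'\leq T$, $\{n_0<n_1<\cdots\}\in\cF$, and $D\in\cV$ such that
\begin{enumerate}
\item for each $j$, a finite subset of $\cD^j_{n_j}$ is predense below $T'$;
\item $y(i)\in O$ for all $y\in T'$ and $i\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $O=\{s_l:l<\omega\}$. For $r\in R$ and $l<\omega$, choose $y_{r,l}\in r$ such that $Z(r,l)=\{i:s_l\subseteq y_{r,l}(i)\}\in\cV$. For $n\in E(r,j)$, choose $r^{j,n}\leq r$ in $\cD_n^j$. Let $A_0\in\cF$ and $D_0\in\cV$ be pseudointersections of the sets $E(r,j)$ and $Z(r,l)$, respectively.

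Choose $0=m_0<m_1<\cdots$ and finite sets $\{T\}=R_0\subseteq R_1\subseteq\cdots\subseteq R$ such that, for all $r\in R_k$ and $j\leq k$,
\begin{itemize}
\item $A_0\setminus m_{k+1}\subseteq E(r,j)$ and $D_0\setminus m_{k+1}\subseteq Z(r,j)$;
\item $R_{k+1}$ contains the cones of $r$ of level $m_{k+1}$, and contains $r^{j,n}$ for all $n\in E(r,j)\cap m_{k+1}$.
\end{itemize}
Let $h(i)=k$ for $i\in[m_k,m_{k+1})$. By selectivity, there is $A_1\subseteq A_0\setminus m_1$ in $\cF$ such that the $h$-values of distinct points of $A_1$ differ by at least $3$. Let $f(i)$ be a point $n\in A_1$ minimizing $|h(n)-h(i)|$. Then $f$ is finite-to-one, so $f(\cV)$ is a P-point and does not extend $\cF$. Choose $A=\{n_0<n_1<\cdots\}\subseteq A_1$ in $\cF\setminus f(\cV)$, and put $k_j=h(n_j)$. If $|h(i)-k_j|\leq1$, then $f(i)=n_j$. Therefore
\[
D=D_0\cap\bigcup_{j<\omega}I_j\in\cV,\quad\text{where }I_j=[m_{k_j+2},m_{k_{j+1}-1}).
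\]

We define finite sets $\cL_j\subseteq R_{k_j-1}$, starting with $\cL_0=\{T\}$. Let $r\in\cL_j$. Since $j\leq k_j-1$, we have $n_j\in E(r,j)$ and $r^*=r^{j,n_j}\in R_{k_j+1}$. For $l\leq j$, let the $l$th \emph{child} of $r$ be the cone of $r^*$ of level $m_{k_{j+1}-1}$ that contains $y_{r^*,l}$. It belongs to $R_{k_{j+1}-1}$, and each of its points $y$ satisfies $s_l\subseteq y(i)$ for all $i\in D\cap I_j$. Let $\cL_{j+1}$ consist of all these children.

Put $T'=\bigcap_j\bigcup\cL_j$. This is a nonempty compact set satisfying (2). Given $l\leq j$ and $r\in\cL_j$, passing to the $l$th child forever produces a point $y\in T'\cap r$ with $s_l\subseteq y(i)$ for almost all $i\in D$. Since $O$ is dense and the diameters of the members of $\cL_j$ tend to $0$, it follows that $T'$ is a condition. Finally, $T'$ is covered by finitely many members of $\cD_{n_j}^j$. These are closed sets, so every extension of $T'$ has a cone inside one of them. This proves (1).
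\end{proof}

Suppose a filter $\cF$ as in the lemma exists. Taking $R=\bQ(\cV)\cap N$ for a countable elementary submodel $N$, and letting $\cD_n^j$ be the trace on $N$ of the $j$th dense set in $N$, we see that $\bQ(\cV)$ is proper and $\omega^\omega$-bounding. By (2) and density, $g^{-1}[O]$ includes a member of $\cV$ for each ground model dense open $O$.

Now let $\bP=\bP_{\omega_2}$ be any countable support iteration of forcings of the form $\bQ(\dot\cV_\xi)$. Such iterations preserve the property of being proper and $\omega^\omega$-bounding \cite{abraham,pif}. By induction, using Lemmas~\ref{LEMsel} and~\ref{LEMnonP}, every intermediate extension is tame, and in it each $\cF^\mu$ generates a selective filter that no P-point extends.

We shall use the properness extension lemma \cite{abraham,pif} in the following form. Let $M$ be a countable elementary submodel containing the iteration and $\alpha<\beta$. Suppose $q$ is $(M,\bP_\alpha)$-generic and forces that $\dot s\in\bP_\beta\cap M$ and $\dot s\res\alpha\in\dot G_\alpha$. Then some $(M,\bP_\beta)$-generic $q'$ with $q'\res\alpha=q$ forces $\dot s\in\dot G_\beta$.

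Let $N\prec H(\chi)$ be countable and contain the iteration. Put $\Gamma=N\cap(\omega_2+1)$, $R=\bP\cap N$, and $R_\xi=\bP_\xi\cap N$ for $\xi\in\Gamma$. The iteration is separative, and by elementarity so is $R$. Let $B$ be the Boolean completion of $R$. Each $R_\xi$ is a regular suborder of $R$, so it is dense in a complete subalgebra $B_\xi$, and $\pi_\xi(r)=r\res\xi$. We call this the \emph{frame of $N$}. A generic filter $G$ \emph{meets} $b\in B$ if some member of $G\cap R$ is below $b$.

The next proposition is a relative of Shelah's iteration theorem for strong properness~\cite{pif}, in that $z$ need not belong to $N$. Its limit step follows the pattern of the preservation theorems in \cite{bs,shelahui}.

\begin{proposition}\label{PROiter}
Let $z$ be $\cF^\mu$-large in the frame of $N$, and let $r\in R$. There are $q\leq r$ in $\bP$ and $A\in\cF^\mu$ such that $q$ forces that $\dot G\cap R$ is a filter on $R$ and that $\dot G$ meets $z_x$ for all $x\in A$.
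\end{proposition}
\begin{proof}
Identify $\cF^\mu$ with a filter $\cF$ on $\omega$. In any extension, ``for $\cF$-most $n$'' means ``for all $n$ in some member of $\cF$.'' Let $\mathcal Z=\{\tau(z):\tau\text{ a test}\}$. Fix a countable elementary submodel $M_0$ containing $N$, its frame, and $\mathcal Z$. For $\xi\in\Gamma$, call $q\in\bP_\xi$ \emph{$\xi$-good} if it forces both of the following.
\begin{itemize}
\item $\dot G_\xi$ intersects every dense open subset of $R_\xi$ that belongs to $M_0$.
\item For each $b\in\mathcal Z\cap B_\xi^\omega$, $\dot G_\xi$ meets $b_n$ for $\cF$-most $n$.
\end{itemize}
The first clause makes $G_\xi\cap R_\xi$ a filter, because conditions incompatible in $R_\xi$ are incompatible in $\bP_\xi$. The trivial condition is $0$-good, because $z$ is large. So it suffices to prove the following by induction on $\beta\in\Gamma$.
\begin{itemize}
\item[$(\dagger)$] If $\alpha\in\Gamma\cap\beta$, $r\in R_\beta$, and $q\leq r\res\alpha$ is $\alpha$-good, then there is a $\beta$-good $q'\leq r$ with $q'\res\alpha\leq q$.
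\end{itemize}

List $\mathcal Z\cap B_\beta^\omega$ as $\la b^j\ra_{j<\omega}$, and list the dense open subsets of $R_\beta$ in $M_0$ as $\la\cO_j\ra_{j<\omega}$. Put
\[
\cD_n^j=\{r'\in\cO_0\cap\dots\cap\cO_j:r'\leq b_n^0\wedge\dots\wedge b_n^j\}.
\]
A condition is $\beta$-good if it forces that, for some $\{n_0<n_1<\cdots\}$ in the filter generated by $\cF$, the generic filter intersects every $\cD^j_{n_j}$.

\smallskip
\emph{Claim.} Let $\xi\in\Gamma\cap\beta$, let $G_\xi$ be generic and contain a $\xi$-good condition, and let $t\in R_\beta$ with $t\res\xi\in G_\xi$. For each $j$ and $\cF$-most $n$, there is $t'\leq t$ in $\cD_n^j$ with $t'\res\xi\in G_\xi$.

\smallskip
To prove this, let $b=b^0\wedge\dots\wedge b^j$. Then $\theta_{\xi,t}(b)\in\mathcal Z\cap B_\xi^\omega$. As $t\res\xi\in G_\xi$, it follows that $G_\xi$ meets $\pi_\xi(t\wedge b_n)$ for $\cF$-most $n$. The set $\{t'\res\xi:t'\leq t,\ t'\in\cD_n^j\}$ belongs to $M_0$ and is dense in $R_\xi$ below $\pi_\xi(t\wedge b_n)$. So $G_\xi$ intersects it for these $n$, proving the claim.

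\smallskip
\emph{Successor step.} By induction, we may assume $\beta=\alpha+1$. Let $G_\alpha\ni q$ be generic. In $V[G_\alpha]$, consider the interpretations of $t(\alpha)$ for those $t\in R_\beta$ with $t\res\alpha\in G_\alpha$. They form a countable subset of $\bQ(\cV_\alpha)$ closed under taking cones. By the claim, the subsets arising in this way from the $\cD_n^j$ satisfy the hypothesis of Lemma~\ref{LEMstep}. Apply that lemma below $r(\alpha)$, and let $q'$ be $q$ followed by a name for the resulting condition.

\smallskip
\emph{Limit step.} For a finite set $a=\{n_0<\dots<n_{l-1}\}$, put $\cD_a=R_\beta\cap\bigcap_{j<l}\cD^j_{n_j}$. Since $\cD_n^j$ decreases with $j$, $a'\subseteq a$ implies $\cD_a\subseteq\cD_{a'}$. For $\xi$, $G_\xi$, and $t$ as in the claim, call $a$ \emph{feasible} for $t$ over $G_\xi$ if some $t'\leq t$ in $\cD_a$ has $t'\res\xi\in G_\xi$. Say that an infinite set \emph{guides} $t$ over $G_\xi$ if all its finite subsets are feasible.

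If $a$ is feasible, then by the claim so is $a\cup\{n\}$ for $\cF$-most $n$. Applying Lemma~\ref{LEMsel}(2) in $V[G_\xi]$, we conclude:
\begin{equation}\label{EQguide}
\text{if $a$ is feasible for $t$, then $a\cup A'$ guides $t$ for some $A'\in\cF$.}
\end{equation}

Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $\Gamma$, cofinal in $\Gamma\cap\beta$. Strengthening $q$, we may assume it forces that a particular $A_0\in\cF$ guides $r$ over $\dot G_\alpha$. Take a countable elementary submodel $M$ containing all the objects fixed so far. Choose $A=\{n_0<n_1<\cdots\}\subseteq A_0$ in $\cF$ that is almost contained in every member of $\cF\cap M$.

We construct $(M,\bP_{\alpha_k})$-generic conditions $q_k$, with $q_0\leq q$ and $q_{k+1}\res\alpha_k=q_k$, and $\bP_{\alpha_k}$-names $\dot r_k$ for members of $R_\beta$, with $r_0=r$. The condition $q_k$ will force that
\begin{itemize}
\item $\dot G_{\alpha_k}$ contains $\dot r_k\res\alpha_k$ and an $\alpha_k$-good condition;
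\item $A$ guides $\dot r_k$ over $\dot G_{\alpha_k}$;
\item if $k>0$, then $\dot r_k\leq\dot r_{k-1}$ and $\dot r_k\in\cD^{k-1}_{n_{k-1}}$.
\end{itemize}
Any $(M,\bP_\alpha)$-generic $q_0\leq q$ will do. Given $q_k$, work with a generic $G_{\alpha_k}\ni q_k$. For each $a$ feasible for $r_k$, choose a witness $t_a\leq r_k$ in $\cD_a$. By $(\dagger)$ for $\alpha_{k+1}$, \eqref{EQguide}, and the genericity of $G_{\alpha_k}$, there are $A_a\in\cF$ and an $\alpha_{k+1}$-good $s_a\leq t_a\res\alpha_{k+1}$ such that $s_a\res\alpha_k\in G_{\alpha_k}$ and
\[
s_a\Vdash a\cup A_a\text{ guides $t_a$ over }\dot G_{\alpha_{k+1}}.
\]
Choose the assignment $a\mapsto\la t_a,s_a,A_a\ra$ in $M[G_{\alpha_k}]$. Its values lie in $M$, since $q_k$ is generic over $M$.

By Lemma~\ref{LEMsel}(2) in $M[G_{\alpha_k}]$, there is $A'\in\cF\cap M$ such that $n'\in A_a$ whenever $n<n'$ are in $A'$ and $a\subseteq n+1$ is feasible. Choose $l\geq k$ with $A\setminus n_l\subseteq A'$, and let $a=\{n_0,\ldots,n_l\}$. This set is feasible because $A$ guides $r_k$. Also $A\subseteq a\cup A_a$, so $s_a$ forces that $A$ guides $t_a$. Let $\dot r_{k+1}$ name this $t_a$. The properness extension lemma, applied to a name for $s_a$, gives $q_{k+1}$.

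Let $q'=\bigcup_kq_k$. It forces $\dot r_k\res\alpha_l\in\dot G_{\alpha_l}$ for all $k\leq l$. Members of $R_\beta$ have support in $\Gamma\cap\beta$, so by separativity $q'$ forces $\dot r_k\in\dot G_\beta$ for all $k$. Hence $q'\leq r$ and $q'$ is $\beta$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
Let $\cU$ be given by Proposition~\ref{PROsystem}. Adding a Cohen subset of $\omega_2$ adds no $\omega_1$-sequences of ground model sets, so it does not affect the construction. Thus we may assume $\Diamond$ holds on $\{\xi<\omega_2:\operatorname{cf}(\xi)=\omega_1\}$.

Under CH, a countable support iteration of length $\omega_2$ of proper forcings of size $\cc$ has the $\omega_2$-chain condition, keeps CH at intermediate stages, and forces $\cc\leq\omega_2$. We may therefore use the $\Diamond$-bookkeeping of Shelah's model without P-points \cite[Chapter~VI]{pif}. It chooses the $\dot\cV_\xi$ so that every P-point $\cV$ of the final model $V[G]$ satisfies $\cV\cap V[G_\xi]=\cV_\xi$ for some $\xi$. If $g$ is the generic point added at that stage, then $g(\cV)$ is a P-point containing all dense open sets from $V$. This contradicts Lemma~\ref{LEMnonP}. So $V[G]$ has no P-points. In particular CH fails there, and $\cc=\omega_2$.

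Next we show that $\cU$ generates an ultrafilter. Let $p\in\bP$ and let $\dot X$ name a function from $\omega$ to $2$. Take $N$ as above with $p,\dot X\in N$. In the frame of $N$, put
\[
b_i^\varepsilon=\bigvee\{t\in R:t\Vdash_{\bP}\dot X(i)=\varepsilon\}.
\]
By elementarity, $b_i^0$ and $b_i^1$ are complementary, and every member of $R$ below $b_i^\varepsilon$ forces $\dot X(i)=\varepsilon$. Take $r,\varepsilon,\mu,z$ from Proposition~\ref{PROsystem}, then $q\leq r$ and $A$ from Proposition~\ref{PROiter}, and then $C\in\cU$ from $(*)$. The condition $q\leq p$ forces that $\dot G$ meets $b_i^\varepsilon$ for all $i\in C$, and hence that $\dot X$ is constant on $C$.

So $\cU$ generates an ultrafilter in $V[G]$, and in particular it is an ultrafilter in $V$. Each image $h(\cU)\in V$ also generates an ultrafilter in $V[G]$. If $h(\cU)$ were a P-point in $V$, then by properness it would generate a P-point. Thus no P-point is Rudin--Keisler below $\cU$ in $V$.

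It remains to check \eqref{EQmain}, and the argument is the same in $V$ and $V[G]$. The ultrafilter is generated by $\omega_1$ sets, so Proposition~\ref{PROcal} gives the last inequality. Under $\supseteq^*$ it has cofinality exactly $\omega_1$. Enumerate a cofinal set in type $\omega_1$, and send $\xi<\omega_1$ to an element bounded by none of the first $\xi$ terms. This witnesses $\omega_1\leq_T\la\cU,\supseteq^*\ra$. The reverse reduction would make every countable subset bounded, and so would make the ultrafilter a P-point.
\end{proof}

\section{Silver reals}\label{SECsilver}

Let $\Omega_K$ be the set of functions from $2^K$ to $2$, with the uniform probability measure. Call a sequence of sets $D_K\subseteq\Omega_K$ \emph{null} if their measures tend to $0$.

\begin{lemma}[Guzm\'an; see \cite{cz}]\label{LEMnull}
If $\cU\in\omega^*$ is not top and $f\colon\omega\to\bigcup_K\Omega_K$, then $f^{-1}[\bigcup_KD_K]\in\cU$ for some null sequence $\la D_K\ra_{K<\omega}$.
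\end{lemma}
\begin{proof}
For $x\in2^\omega$, choose $\varepsilon_x<2$ such that $\bigcup_K\{w\in\Omega_K:w(x\res K)=\varepsilon_x\}\in f(\cU)$. Since $\cU$ is not top, infinitely many of these sets have their intersection in $f(\cU)$. Any such intersection is the union of a null sequence.
\end{proof}

A condition in the Silver product is a partial function from $\kappa\times\omega$ to $2$ whose domain is countable and omits infinitely many points of each \emph{row} $\{\xi\}\times\omega$. Under the hypotheses of Theorem~\ref{THMsilver}, this forcing preserves cardinals, forces $\cc=\kappa$, and has the Sacks property (see \cite{cg}).

It follows that each new null sequence is contained termwise in a ground model null sequence. Indeed, there is a ground model partition of $\omega$ into intervals such that the measures are at most $4^{-j}$ on the $j$th interval. The Sacks property provides $2^j$ candidates for the restriction to that interval, and we take the union of those that obey the bound.

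We use the parity sets of \cite{cg,cgv}. The argument of \cite{cgv} handles subfamilies indexed by ground model sets. To handle a new index set, we encode a null sequence into a condition so that the points of the intersection can decode it.

\begin{proof}[Proof of Theorem~\ref{THMsilver}]
It suffices to show that all ultrafilters are top. Then there are no P-points by \cite{dt}, and for each non-P-point $\cU$ there is $\cV\in\omega^*$ with $\la\cV,\supseteq\ra\leq_T\la\cU,\supseteq^*\ra$ by \cite{milovich}.

Suppose $p$ forces that $\dot\cU\in\omega^*$ is not top. Let $x\colon\kappa\times\omega\to2$ be the generic function. Sums of bits are taken modulo $2$. Strengthening $p$, fix $\varepsilon<2$ such that $\kappa$ many of the sets
\[
A_\xi=\Bigl\{i:\sum_{n<i}x(\xi,n)=\varepsilon\Bigr\}
\]
are forced to be in $\dot\cU$.

\smallskip
\emph{Step 1: isomorphic conditions.} Let $S\subseteq\kappa$ have size at most $\omega_1$. There is a name $\dot B$ for an infinite subset of $\kappa\setminus S$ such that $p$ forces $\dot Y=\bigcap_{\xi\in\dot B}\dot A_\xi\in\dot\cU$. We find a countable $C\subseteq\kappa$, a condition $p'\leq p$ with domain contained in $C\times\omega$, an injective enumeration $\la\varphi_k\ra_{k<\omega}$ of $(C\times\omega)\setminus\dom p'$, and distinct $\xi_v\in C\setminus S$ for $v\in2^{<\omega}$, such that
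\begin{enumerate}
\item[(a)] $p'\cup\{\la\varphi_k,v(k)\ra:k<|v|\}$ forces $\xi_v\in\dot B$;
\item[(b)] no $\varphi_k$ with $k<|v|$ is in row $\xi_v$.
\end{enumerate}
This is a fusion. At step $k$, the points $\varphi_0,\ldots,\varphi_{k-1}$ have been reserved. For each $v\in2^k$ in turn, assign $v$ to these points, extend the condition to force a suitable new $\xi_v$ into $\dot B$, and erase the assignment. Then reserve a new point $\varphi_k$ outside the current domain. Arrange by bookkeeping that each row that is ever used receives infinitely many reserved points. At the end, give the value $0$ to the remaining unreserved points of these rows.

Carry this out for each $\alpha<\omega_2$, with $S=\bigcup_{\beta<\alpha}C_\beta$, obtaining $C_\alpha$, $p_\alpha$, $\dot Y_\alpha$, $\varphi_k^\alpha$, and $\xi_v^\alpha$. By CH, we may thin out to $\omega_2$ many $\alpha$ such that the $C_\alpha$ form a $\Delta$-system whose root $C_*$ contains no $\xi_v^\alpha$. We may also assume that the structures $\la C_\alpha,p_\alpha,\la\varphi_k^\alpha\ra_k,\la\xi_v^\alpha\ra_v\ra$ are isomorphic by bijections of rows that fix $C_*$ pointwise. The common restriction $p_*$ of the $p_\alpha$ to $C_*\times\omega$ extends $p$.

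We drop $\alpha$ from notions that depend only on the isomorphism type. The \emph{row} and \emph{column} of an index $k$ are the two coordinates of $\varphi_k$. A row or index is \emph{shared} if it lies in the root, and \emph{private} otherwise. Let $u_v$ be the least index in row $\xi_v$, so $u_v\geq|v|$ by (b). Let $t_v(i)$ be $\varepsilon$ plus the sum of the values of $p_\alpha$ in row $\xi_v$ and columns below $i$. Writing $y(k)=x(\varphi_k^\alpha)$, we have, below $p_\alpha$,
\begin{equation}\label{EQparity}
i\in A_{\xi_v^\alpha}\iff t_v(i)=\sum\bigl\la y(k):k\text{ has row $\xi_v$ and column below }i\bigr\ra.
\end{equation}

\smallskip
\emph{Step 2: decoding.} Put $k_0=0$ and $k_{K+1}=k_K+|\Omega_K|$, so that functions from $[k_K,k_{K+1})$ to $2$ code subsets of $\Omega_K$. Choose $m_0<m_1<\cdots$ with $m_K$ above the column of $u_v$ whenever $|v|<k_{K+1}$. Let $J_K=[m_K,m_{K+1})$.

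Given $i\in J_K$, $l\leq k_K$, and $w,w'\in2^l$, extend $w$ and $w'$ to length $k_{K+1}$ by the recursion
\[
w'(k)=t_{w\res k}(i),\qquad
w(k)=\begin{cases}x(\varphi_k)&\text{if $k$ is shared},\\ w'(|v|)&\text{if }k=u_v,\\0&\text{otherwise.}\end{cases}
\]
Call the set coded by $w'\res[k_K,k_{K+1})$ \emph{forbidden for $i$} if its measure is at most $8^{-l-1}$. The forbidden sets for $i$ have total measure at most $\sum_l4^l8^{-l-1}<1$. Let $f(i)$ be the first point of $\Omega_K$ outside all of them, and define $f$ arbitrarily below $m_0$. The resulting name $\dot f$ does not depend on $\alpha$.

By Lemma~\ref{LEMnull} and the Sacks property, there are $q\leq p_*$ and a ground model null sequence $\la D_K\ra_{K<\omega}$ such that $q$ forces $\dot f^{-1}[\bigcup_KD_K]\in\dot\cU$. Let $d\in2^\omega$ code $D_K$ on each $[k_K,k_{K+1})$.

\smallskip
\emph{Step 3: encoding.} Choose $l(K)\leq k_K$ tending to infinity such that $D_K$ has measure at most $8^{-l(K)-1}$ for almost all $K$. Choose $l^+(K)\geq k_{K+1}$ above all indices that have column below $m_{K+1}$ and row $\xi_v$ for some $v$ with $|v|<k_{K+1}$. Call $[l(K),l^+(K))$ the \emph{$K$th window}.

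List the private rows in type $\omega$. Recursively choose $0=n_0<n_1<\cdots$ and finite sets $W_j$ of private indices greater than $j$, such that $W_j$ has an index in each of the first $j$ private rows and misses the $K$th window for all $K\notin[n_j,n_{j+1})$. To do so, choose $W_j$ above the windows with $K<n_j$, and then choose $n_{j+1}$ large.

Strengthen $q$ so that it forces $J=\bigcup_{K\in L}J_K\in\dot\cU$, where $L$ is the union of the intervals $[n_j,n_{j+1})$ for $j$ of one fixed parity. Let $W$ be the union of the $W_j$ for $j$ of the other parity. Then $W$ has infinitely many indices in each private row, and it misses the $K$th window for all $K\in L$.

Choose $\alpha$ such that $\dom q$ misses $(C_\alpha\setminus C_*)\times\omega$. Extend $q\cup p_\alpha$ by giving $\varphi_k^\alpha$, for each private $k\notin W$, the value $d(|v|)$ if $k=u_v$ and the value $0$ otherwise. By the choice of $W$, the result is a condition. Pass to a generic extension containing it.

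Let $K\in L$ and $i\in Y_\alpha\cap J_K$. Run the recursion of Step~2 from $w=y\res l(K)$ and $w'=d\res l(K)$. We show by induction that $w(k)=y(k)$ and $w'(k)=d(k)$ for $l(K)\leq k<k_{K+1}$. Put $v=y\res k=w\res k$. By (a), $i\in A_{\xi_v^\alpha}$. By (b), all indices in the sum in \eqref{EQparity} lie in the $K$th window. One of them is $u_v$, where $y$ has value $d(k)$, and $y$ vanishes at the others. So $w'(k)=t_v(i)=d(k)$. Since $k\notin W$, the definition of $w(k)$ now gives $w(k)=y(k)$.

Thus, for almost all $K\in L$ and all $i\in Y_\alpha\cap J_K$, the set $D_K$ is forbidden for $i$, and so $f(i)\notin D_K$. Therefore $Y_\alpha\cap J\cap f^{-1}[\bigcup_KD_K]$ is finite. All three sets belong to $\cU$, a contradiction.
\end{proof}

\section{Questions}

Our methods leave the following open.

\begin{question}
Is it consistent with $\cc>\omega_2$ that there is a non-top ultrafilter but no P-point?
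\end{question}

\begin{question}
Does $\mathfrak p=\cc$ yield a non-top ultrafilter with no P-point Rudin--Keisler below it? Does CH yield one with no P-point Tukey below it?
\end{question}

\begin{question}[see \cite{cgv}]
Is every ultrafilter top in the iterated Silver model?
\end{question}

\begin{thebibliography}{99}

\bibitem{abraham} U.~Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{bdr} A.~Blass, N.~Dobrinen, and D.~Raghavan, \emph{The next best thing to a P-point}, J. Symb. Log. \textbf{80} (2015), 866--900.

\bibitem{bs} A.~Blass and S.~Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

\bibitem{cancino} J.~Cancino-Manr\'iquez, \emph{$\mathrm{Con}(\mathfrak r_{\mathsf{nwd}}<\mathfrak{irr})$}, arXiv:2505.01004.

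\bibitem{cz} J.~Cancino-Manr\'iquez and J.~Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.

\bibitem{cg} D.~Chodounsk\'y and O.~Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. \textbf{232} (2019), 759--773.

\bibitem{cgv} D.~Chodounsk\'y, O.~Guzm\'an, and J.~Verner, \emph{An easy proof that there may be no P-points}, arXiv:2608.26454.

\bibitem{dt} N.~Dobrinen and S.~Todorcevic, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{isbell} J.~R.~Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.

\bibitem{milovich} D.~Milovich, \emph{Tukey classes of ultrafilters on $\omega$}, Topology Proc. \textbf{32} (2008), 351--362.

\bibitem{shelahui} S.~Shelah, \emph{$\mathrm{Con}(\mathfrak u>\mathfrak i)$}, Arch. Math. Logic \textbf{31} (1992), 433--443.

\bibitem{pif} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

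\end{thebibliography}

\end{document}
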